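\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\clip}{\operatorname{clip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\title{Optimal Estimation of Rank-One Spikes from Heavy-Tailed Noise\\ via Short Non-Backtracking Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating a unit vector $u$ from the symmetric matrix $\theta uu^\top+W/\sqrt n$. The entries of $W$ are independent and centered, with variances at most those of the Gaussian orthogonal ensemble. Their distributions are otherwise arbitrary and unknown. For delocalized $u$ and $\theta\ge 1+\delta$, Ding, Hopkins and Steurer obtained squared correlation $\delta^{O(1)}$ in expectation, in time $n^{\delta^{-O(1)}}$.

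We obtain expected squared correlation $1-\theta^{-2}-o(1)$ for every $u$ and every $\theta$, in time $n^{2+o(1)}$ and without knowing $\theta$. This value is optimal already for Gaussian noise, which is therefore asymptotically least favorable. The bound holds with high probability unless $u$ is close to a coordinate vector. If the diagonal of $W$ is adversarial, it holds with high probability unless $u$ is close to a $3$-sparse vector. Both exceptions are necessary.
\end{abstract}

\section{Introduction}

Many estimation tasks come down to finding a rank-one matrix hidden in noise, and the usual tool is the top eigenvector (PCA). Its accuracy is known exactly for Gaussian noise. When the noise has heavy tails, a single large entry can capture the top eigenvector. We ask whether such noise makes the problem itself harder, or only defeats this estimator. We work in the model of Ding, Hopkins and Steurer \cite{DHS20}, except that we also allow variances below one.

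\begin{problem}[Spiked Wigner model with bounded variance]\label{prob}
We observe $Y=\lambda xx^\top+W$, where $\lambda>0$ and $x\in\R^n$ is fixed with $\|x\|=\sqrt n$. The matrix $W$ is symmetric. Its entries $W_{ij}$, $i<j$, are independent with $\E W_{ij}=0$ and $\E W_{ij}^2\le1$. Their laws are unknown and may depend on $i,j,n,\lambda$ and $x$. The diagonal is arbitrary. Put $\theta=\lambda\sqrt n$ and $u=x/\sqrt n$. The task is to find $\hat x$ with large \emph{overlap}
\[
\ov(\hat x)=\langle \hat x,u\rangle^2/\|\hat x\|^2 .
\]
\end{problem}

In the Gaussian orthogonal ensemble (GOE), the entries have variance $1$ off the diagonal and $2$ on it. For GOE noise and fixed $\theta$, the overlap of the top eigenvector converges almost surely to $\max(0,1-\theta^{-2})$ \cite{BN11}. This is the eigenvector form of the BBP transition \cite{BBP05}.

Ding, Hopkins and Steurer showed that the threshold $\theta=1$ can still be reached in Problem~\ref{prob}. If $\theta\ge1+\delta$ and $\|x\|_\infty\le n^{1/2-\delta}$, their self-avoiding walk algorithm achieves $\E\langle\hat x,x\rangle^2\ge\delta^{O(1)}\|x\|^2\,\E\|\hat x\|^2$. It runs in time $n^{\delta^{-O(1)}}$, and its rounding step is shown to succeed with probability $\delta^{O(1)}$. They asked for the optimal replacement of the factor $\delta^{O(1)}$. We know of no later improvement in this generality. The strongest form of the question is the following.

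\begin{quote}
\emph{Main Question: Can one efficient algorithm attain the Gaussian value $1-\theta^{-2}$ for every spike and every noise distribution of bounded variance?}
\end{quote}

\subsection{Our Contributions}

Our algorithms are randomized, and we count operations on real numbers at unit cost. In Theorems~\ref{thm:all} and~\ref{thm:whp}, the $o(1)$ terms are uniform in $x$, $\lambda$ and the noise distribution.

\textbf{Optimal overlap for every spike:} The answer is yes. A spike supported on one coordinate affects only the diagonal of $Y$, so a statement about all spikes has to include the diagonal in the noise assumption.

\begin{theorem}\label{thm:all}
There is an algorithm that receives only $Y$, runs in time $n^{2+o(1)}$, and has the following guarantee. Suppose that in Problem~\ref{prob} all entries $W_{ij}$, $i\le j$, are independent, with $\E W_{ii}=0$ and $\E W_{ii}^2\le2$. Then for every $x$ and $\lambda$,
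\[
\E\,\ov(\hat x)\ge 1-\theta^{-2}-o(1).
\]
If $\|u\|_\infty^2\le1-5/\log n$, then $\ov(\hat x)\ge1-\theta^{-2}-o(1)$ with probability $1-o(1)$.
\end{theorem}

\textbf{Arbitrary diagonal:} Let $\kappa(u)$ be the sum of the $u_i^2$ with the three largest terms left out. The next theorem strengthens the main theorem of \cite{DHS20} in the overlap, the success probability, the running time and the class of spikes.

\begin{theorem}\label{thm:whp}
There is an algorithm that receives only the off-diagonal entries of $Y$, runs in time $n^{2+o(1)}$, and has the following guarantee in Problem~\ref{prob}. If $\kappa(u)\ge1/\log n$, then with probability $1-o(1)$,
\[
\ov(\hat x)\ge1-\theta^{-2}-o(1).
\]
For fixed $\delta>0$, under the hypotheses $\theta\ge1+\delta$ and $\|x\|_\infty\le n^{1/2-\delta}$ of \cite{DHS20}, an algorithm given $\delta$ achieves the same in time $O(\delta^{-1}n^2\log n)$.
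\end{theorem}

\textbf{Matching limits:} The overlap cannot be improved, and the exceptional spikes cannot be included. Part (a) below is a standard fact, which we prove for completeness.

\begin{theorem}\label{thm:limits}
Fix $\theta,\varepsilon>0$. There is $c>0$ such that the following hold for all large $n$ and every estimator, efficient or not.
\begin{enumerate}
\item[(a)] For GOE noise and uniformly random $u$, we have $\E\,\ov(\hat x)\le\max(0,1-\theta^{-2})+o(1)$.
\item[(b)] Problem~\ref{prob} has an instance with $3$-sparse $u$ on which $\Pr[\ov(\hat x)\le\varepsilon]\ge c$. It also has one on which $\E\,\ov(\hat x)\le2\theta^6/243+o(1)$. At $\theta=3/2$ this is below $1/10$, whereas $1-\theta^{-2}=5/9$.
\item[(c)] The model of Theorem~\ref{thm:all} has an instance with $1$-sparse $u$ on which $\Pr[\ov(\hat x)\le\varepsilon]\ge c$.
\end{enumerate}
\end{theorem}

Thus in the model of Theorem~\ref{thm:all}, the best worst-case expected overlap converges to $\max(0,1-\theta^{-2})$, and it is attained in time almost linear in the input size.

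\subsection{Our Techniques}

Power iteration from a random vector needs about $\log n$ steps. Walks of that length can reuse large entries many times. The remedy of \cite{HS17,DHS20} is to sum only over self-avoiding walks, using color coding at a cost exponential in the length. We never analyze a long walk.

\textbf{Short walks:} We clip the entries at a polylogarithmic level, which adds negligible bias, and sum over non-backtracking walks of length $L\approx\delta^{-1}\log\log n$. At this length a crude count shows that only tree-shaped configurations matter. Applied to $u$, the resulting matrix returns $\theta^L$ times the sum of $u$ and a noise vector of squared norm at most about $\theta^{-2}+\theta^{-4}+\cdots$. This geometric series gives the value $1-\theta^{-2}$.

\textbf{Fresh blocks:} We use the same short-walk matrix in every round. Between rounds, the iterate passes through two small sets of held-out vertices. It comes back as a multiple of the spike plus conditionally centered noise, so second moments suffice to follow the iteration. Holding out vertices costs a polylogarithmic factor in the signal-to-noise ratio. The cost is paid once per round, and the gain $\theta^L$ covers it, so the threshold does not move.

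\textbf{Large coordinates:} If $u$ has a large coordinate, we locate one by summing over triangles through each vertex. Noise can fake one such sum at some vertex, but it is unlikely to fake three at the same vertex. From this \emph{anchor} we estimate $\theta$ and all large coordinates. We then run short walks that start from them.

\textbf{Relationship to earlier work:} Non-backtracking and self-avoiding walks reach the sharp threshold in sparse block models \cite{KMM13,Mas14,MNS18,BLM15,AS18}. Stephan and Massouli\'e \cite{SM20} treat weighted sparse graphs with a delocalized signal whose eigenvalue exceeds the largest weight. They obtain the Gaussian overlap when the weights are small and the weighted degrees concentrate. Han \cite{Han24} locates outlier eigenvalues of non-Hermitian i.i.d.\ matrices under a second moment assumption. Random splitting of the entries is used in \cite{BCN23} and by Bao, Cheong, Li and Qiu \cite{BCLQ26}. The latter assume bounded moments of all orders and, for unit variances, need $\theta>\sqrt2$. For i.i.d.\ noise with a regular non-Gaussian density one can beat the BBP threshold \cite{PWBM18,MRY18}, but Theorem~\ref{thm:limits}(a) rules this out uniformly over our class.

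Several of our tools are borrowed. The dominance of trees in walk expansions is familiar from message passing \cite{BayLM15,JP24}. Using fresh samples in each iteration is standard in matrix completion \cite{JNS13}. Rounding to a randomly shifted grid in order to remove dependence appears in \cite{SZ99,ILPS22}.

\subsection{Organization}

Section~\ref{sec:deloc} treats delocalized spikes. Section~\ref{sec:general} treats large coordinates and proves Theorems~\ref{thm:all} and~\ref{thm:whp}. The appendix contains the proofs of a counting lemma and of Theorem~\ref{thm:limits}.

\section{Algorithm for delocalized spikes}\label{sec:deloc}

From now on we divide $Y$ by $\sqrt n$, so that $Y=\theta uu^\top+N$ with $\E N_{ij}^2\le1/n$ for $i\ne j$. We take $n$ large and set
\[
\Lambda=\log n,\qquad \ell=\log\log n,\qquad T=\Lambda^{30},\qquad \eta=e^{-\ell^4}.
\]
Thus $1/\eta=n^{o(1)}$, and $1/\eta$ exceeds every fixed power of $\Lambda$. In Sections~\ref{sec:deloc} and~\ref{sec:general} we assume $\theta\ge1+1/\ell$, since otherwise the overlap bounds are trivial.

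We write ``w.h.p.'' for probability $1-o(1)$, and $\clip_a$ for projection onto $[-a,a]$. Subscripts that are sets denote subvectors and submatrices. Vectors are padded with zeros when needed. If a step is undefined, for instance by a division by zero, the procedure returns an arbitrary unit vector on its index set.

\subsection{Guarantee of short non-backtracking walks}

\begin{definition}[Non-backtracking walk matrix]\label{def:nb}
For $V\subseteq[n]$, let $A\in\R^{V\times V}$ have zero diagonal and off-diagonal entries $\clip_T(Y_{ij})$. Let $A^{(0)}=I$. For $k\ge1$, let $A^{(k)}_{ij}$ be the sum of $\prod_{t=1}^kA_{i_{t-1}i_t}$ over all walks $i=i_0,\dots,i_k=j$ in the complete graph on $V$ with $i_{t-1}\ne i_{t+1}$ for $0<t<k$.
\end{definition}

The matrix $A^{(k)}$ is symmetric. The vectors $A^{(k)}z$ for all $k\le L$ can be computed in time $O(Ln^2)$. Indeed, $(A^{(k)}z)_i=\sum_jf^k_{ij}$, where $f^1_{ij}=A_{ij}z_j$ and $f^{k+1}_{ij}=A_{ij}\big((A^{(k)}z)_j-f^k_{ji}\big)$.

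Our main lemma allows a noisy starting vector and a mixture of lengths. Section~\ref{sec:general} uses both.

\begin{lemma}\label{lem:walk}
There is an absolute constant $C_0\ge2$ with the following property. Fix $V$ and put $w=u_V$, $\mu=\|w\|^2$ and $h_i=|w_i|+n^{-1/2}$. Suppose that $\theta\le T$, $1\le L\le\Lambda$, $s\ge0$, and
\[
\max(\|w\|_\infty,n^{-1/2})\le\beta\le(1+s)^{-2}T^{-C_0L}.
\]
Let $z\in\R^V$ be independent of $A$ and have independent coordinates, with
\[
|z_i|\le2\beta,\qquad|\E z_i-w_i|\le3h_i/T,\qquad\Var z_i\le s/n.
\]
For fixed $c_0,\dots,c_L\in[0,2]$, put $F=\sum_kc_k\theta^{-k}A^{(k)}$ and $d_j=\sum_{k\ge j}c_k\mu^{k-j}$. Then with probability $1-O(\Lambda^2\beta)$,
\begin{align}
\langle w,Fz\rangle&=\mu d_0+O(1/\Lambda),\label{eq:signal}\\
\|Fz\|^2&\le(1+O(1/\Lambda))\sum_{j=0}^L\theta^{-2j}(\mu d_j^2+sc_j^2)+O(1/\Lambda).\label{eq:norm}
\end{align}
Moreover, $\E\|A^{(L)}\|_F^2\le3n$.
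\end{lemma}

We first record moment bounds under these hypotheses. Note that $\sum_ih_i^2\le4$, $h_i\le2\beta$ and $\beta\le T^{-2}$. For $i\neq j$, the inequality $(t-a)_+\le t^2/(4a)$ gives
\begin{equation}\label{eq:bias}
|\E A_{ij}-\theta w_iw_j|\le\E(|N_{ij}|-T/2)_+\le\frac1{nT}.
\end{equation}
Clipping does not increase absolute values, so
\begin{equation}\label{eq:second}
\E A_{ij}^2\le\frac1n+\theta^2w_i^2w_j^2\le h_ih_j,\qquad\sum_i\E A_{ij}^2\le1+\frac1T.
\end{equation}
Put $a_1(i,j)=|\E A_{ij}|$, and $a_q(i,j)=\E|A_{ij}|^q$ for $q\ge2$. Since $|A_{ij}|\le T$,
\begin{equation}\label{eq:moments}
a_q(i,j)\le T^qh_ih_j\quad(q\ge1),\qquad\sum_ia_q(i,j)\le T^q\quad(q\ge2).
\end{equation}
Also put $b_0(i)=1$, $b_1(i)=2h_i$, and $b_q(i)=4(1+s)(2\beta)^{q-2}h_i^2$ for $q\ge2$. By H\"older's inequality, $b_q(i)$ bounds the absolute value of the expectation of any product of $q$ factors from $\{z_i,w_i\}$. Likewise $a_q(i,j)$ bounds $|\E A_{ij}^q|$. Both bounds remain valid if the $q$ factors are split into two groups and the two expectations are multiplied.

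\begin{definition}
A \emph{diagram} is a connected loopless multigraph with at most $4L$ edges and with $r\le4$ marks placed on its vertices. At each vertex, the degree plus the number of marks must be even. Let $\gamma$ be the cycle rank of the underlying simple graph, that is, its number of edges minus its number of vertices plus one. The \emph{weight} of the diagram is
\[
\sum_{(i_v)}\ \prod_{\{v,v'\}}a_{q(v,v')}(i_v,i_{v'})\prod_vb_{q(v)}(i_v).
\]
The sum is over all labelings of the vertices by elements of $V$. The first product is over adjacent pairs, $q(v,v')$ is the edge multiplicity, and $q(v)$ is the number of marks at $v$.
\end{definition}

The following bound is proved in Appendix~\ref{app:diagram}.

\begin{lemma}\label{lem:diagram}
A diagram with $2\gamma+r\ge2$ has weight at most $(1+s)^2T^{O(L)}\beta^{2\gamma+r-2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
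Each moment below is a sum over tuples of at most four walks. Group the tuples by their lengths and by which positions carry the same vertex. There are at most $(L+1)^4(4L+4)^{4L+4}=T^{O(L)}$ groups. Place a mark for each factor $w_i$ or $z_i$. If the union of the walks is connected, the group defines a diagram, and it contributes at most a constant times the weight. By Lemma~\ref{lem:diagram}, for $C_0$ large enough,
\begin{equation}\label{eq:negligible}
\text{all diagrams with $2\gamma+r\ge4$ together contribute at most $\beta$.}
\end{equation}
We also use that a non-backtracking walk in a tree is self-avoiding.

\emph{Mean of $\langle w,Fz\rangle$.} A term is a walk with both ends marked, so $r=2$. By \eqref{eq:negligible} we may keep only self-avoiding walks. Those of length $k$ contribute $c_k$ times
\[
\sum_{i_0,\dots,i_k\text{ distinct}}w_{i_0}\prod_{t=1}^k\frac{\E A_{i_{t-1}i_t}}{\theta}\cdot\E z_{i_k}.
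\]
Replace $\E A_{ij}/\theta$ by $w_iw_j$ and $\E z$ by $w$. By \eqref{eq:bias} and the hypothesis on $z$, the errors have Frobenius norm at most $1/T$ and Euclidean norm at most $6/T$. Expanding, taking absolute values and dropping distinctness shows that the sum changes by at most $(1+6/T)^{k+1}-1=O(L/T)$. What remains is $\sum_{\rm distinct}\prod_tw_{i_t}^2=\mu^{k+1}-O(L^2\beta^2)$. Hence the mean satisfies \eqref{eq:signal}.

\emph{Mean of $\|Fz\|^2$.} A term is a pair of walks, of lengths $k$ and $k'$, with a common start and marked ends. By \eqref{eq:negligible} we may assume that their union is a tree. They then share an initial segment of $j$ edges and are disjoint afterwards. Take absolute values and sum over the first $j$ vertices of this segment in order. By \eqref{eq:second}, this gives a factor of at most $(1+1/T)^j$.

A path with $e=k+k'-2j$ single edges and two marked ends is left. If $e\ge1$, it contributes at most
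\[
\|\E z\|^2\,\|\E A\|_F^{e}\le\theta^e\big(\mu^{e+1}+O(L/T)\big).
\]
If $e=0$, it contributes $\E\|z\|^2\le\mu+s+O(1/T)$. Multiply by $c_kc_{k'}\theta^{-k-k'}$ and sum over $j$ and $k,k'\ge j$. As $L^4/T\le1/\Lambda$, the mean satisfies \eqref{eq:norm}.

\emph{Variances.} In either expansion, two vertex-disjoint terms are independent. Two terms that meet form a diagram with $r=4$. So both variances are at most $\beta$ by \eqref{eq:negligible}. Chebyshev's inequality now gives \eqref{eq:signal} and \eqref{eq:norm}.

\emph{Frobenius norm.} A term is a pair of walks with the same endpoints and no marks. If their union is a tree, the walks coincide. These terms total at most $n(1+1/T)^L\le2n$. The others have $\gamma\ge1$, and by Lemma~\ref{lem:diagram} they total at most $1/\beta\le n$.
\end{proof}

\subsection{Power iteration with fresh blocks}

\begin{algo}\label{alg:deloc}
The input is $Y$ and a parameter $\delta\in[1/\ell,1]$. Put $m=\lceil\Lambda/\ell\rceil$ and $L=\lceil20\ell/\delta\rceil$.
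\begin{enumerate}
\item Partition $[n]$ at random, placing the vertices independently. Each of the classes $R_0,R_0',\dots,R_m,R_m'$ has probability $\Lambda^{-2}$, and the remaining class is $V$. Let
\[
G_t=Y_{VR_t'}\,Y_{R_t'R_t}\,Y_{R_tV}.
\]
\item Draw a standard Gaussian $g\in\R^V$. Compute $y=G_m\cdots G_1g$ and $\sigma=\max(1,\|y\|^{1/(3m)})$.
\item If $\sigma<\Lambda^{14}$, replace $y$ by $A^{(L)}G_m\cdots A^{(L)}G_1g$.
\item Return $\sigma$ and $\hat u=y/\|y\|$.
\end{enumerate}
\end{algo}

All products are applied to vectors, so the running time is $O(mLn^2)=O(\delta^{-1}n^2\log n)$. Step 2 detects values of $\theta$ so large that clipping might damage the signal. The matrix $G_0$ is kept for Section~\ref{sec:all}.

\begin{theorem}\label{thm:deloc}
For every $u$, w.h.p.\ $\sigma\le\Lambda\theta$. If $\|u\|_\infty\le\eta$ and $\theta\ge1+\delta$, then w.h.p.\ also $\sigma\ge\Lambda^{-13}\theta$ and $\ov(\hat u)\ge1-\theta^{-2}-o(1)$.
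\end{theorem}

This already gives the last sentence of Theorem~\ref{thm:whp}. The proof needs two second-moment lemmas.

\begin{lemma}[Products of blocks]\label{lem:blocks}
Let $B_t=Y_{I_{t-1}I_t}$ for $1\le t\le k$. Suppose that $I_{t-1}\cap I_t=\emptyset$ and that no unordered pair of indices occurs in two blocks. Then $B=B_1\cdots B_k$ has mean $\theta^k\big(\prod_{0<t<k}\|u_{I_t}\|^2\big)u_{I_0}u_{I_k}^\top$. For fixed unit vectors $f,f'$,
\[
\E\|Bf\|^2\le(2\theta^2)^k,\qquad\Var\langle f',Bf\rangle\le k(2\theta^2)^{k-1}/n.
\]
\end{lemma}

\begin{proof}
The blocks are independent and have independent entries, which gives the mean. For one block and unit vectors $f,f'$, we have $\Var\langle f',B_tf\rangle\le1/n$ and $\E\|B_tf\|^2\le\theta^2+1\le2\theta^2$. The same holds for $B_t^\top$. Iterating gives the first inequality. For the second, write
\[
B-\E B=\sum_tB_1\cdots B_{t-1}(B_t-\E B_t)\,\E B_{t+1}\cdots\E B_k.
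\]
These are martingale differences, and each contributes at most $(2\theta^2)^{k-1}/n$ to the variance.
\end{proof}

\begin{lemma}[Iteration]\label{lem:iterate}
Let $w\in\R^V$ satisfy $3/4\le\|w\|^2\le1$, and let $\nu\le\Lambda^9$. Let $Z_1,\dots,Z_m$ be independent centered matrices with $\E\langle f',Z_tf\rangle^2\le\nu/n$ for all unit $f,f'$. Let $M$ be a fixed symmetric matrix with
\[
\langle w,Mw\rangle=1,\qquad\|Mw\|^2\le\Lambda,\qquad\nu\|M\|_F^2\le\Lambda^{-16}n.
\]
Define $y_t=M(ww^\top+Z_t)y_{t-1}$, where $y_0$ is an independent standard Gaussian vector. Then w.h.p.\ $y_m=\alpha(Mw+e)$ with $|\alpha|\ge1/\Lambda$ and $\|e\|\le1/\Lambda$.
\end{lemma}

\begin{proof}
We consider both the Gaussian start and the start $y_0=w$. With $\alpha_t=\langle w,y_t\rangle$,
\[
y_t=\alpha_{t-1}Mw+MZ_ty_{t-1},\qquad\alpha_t=\alpha_{t-1}+\langle Mw,Z_ty_{t-1}\rangle.
\]
So $\alpha_t$ is a martingale, and $P_t=\E\alpha_t^2$ and $Q_t=\E\|y_t\|^2$ satisfy
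\[
P_{t-1}\le P_t\le P_{t-1}+\Lambda^{10}Q_{t-1}/n,\qquad Q_t\le\Lambda P_{t-1}+\Lambda^{-16}Q_{t-1}.
\]
It follows that $Q_t\le2\Lambda P_m+\Lambda^{-16t}Q_0$ for $t\le m$. Since $m\le\Lambda$,
\begin{equation}\label{eq:martingale}
P_m-P_0\le\frac{2\Lambda^{10}}n\big(Q_0+\Lambda^2P_m\big).
\end{equation}

Write $y_{m-1}=\Pi y_0$. For $y_0=w$ we have $P_0,Q_0\le1$, so \eqref{eq:martingale} gives $P_m-P_0=O(\Lambda^{12}/n)$. Hence w.h.p.\ $\langle w,\Pi w\rangle\ge1/2$, and so $\|\Pi^\top w\|\ge1/2$.

Now take the Gaussian start. Given $\Pi$, the number $\alpha_{m-1}$ is normal with variance $\|\Pi^\top w\|^2$. Thus $|\alpha_{m-1}|\ge1/\Lambda$ w.h.p. Here $P_0\le1$ and $Q_0\le n$, so \eqref{eq:martingale} gives $P_m=O(\Lambda^{10})$. As $\Lambda^{16(m-1)}\ge n$, we get $Q_{m-1}=O(\Lambda^{11})$. Therefore $\E\|MZ_my_{m-1}\|^2=O(\Lambda^{-5})$, and w.h.p.\ $\|MZ_my_{m-1}\|\le\Lambda^{-2}$. Take $\alpha=\alpha_{m-1}$.
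\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deloc}]
By Lemma~\ref{lem:blocks}, the vector in step 2 satisfies $\E\|y\|^2\le n(2\theta^2)^{3m}$. So w.h.p.\ $\sigma\le\sqrt2\,\theta n^{1/(3m)}\le\Lambda\theta$.

Suppose now that $\|u\|_\infty\le\eta$. The mass $\|u_R\|^2$ of a held-out class $R$ has mean $\Lambda^{-2}$ and variance at most $\eta^2$. So w.h.p.\ all these masses lie in $[\Lambda^{-2}/2,2\Lambda^{-2}]$. Fix such a partition. Then $w=u_V$ has $\mu=\|w\|^2\ge1-1/\Lambda$. Put
\[
\rho_t=\theta^3\|u_{R_t}\|^2\|u_{R_t'}\|^2\ge\theta^3\Lambda^{-4}/4.
\]
By Lemma~\ref{lem:blocks}, the matrices $Z_t=G_t/\rho_t-ww^\top$ satisfy the hypothesis of Lemma~\ref{lem:iterate} with $\nu=\Lambda^9/\theta^2$. They are independent of one another and of $A$.

If $\theta\ge\Lambda^{13}$, Lemma~\ref{lem:iterate} applies with $M=I/\mu$. The vector in step 2 then has overlap $1-o(1)$ and norm at least $(2\Lambda)^{-1}\prod_{t=1}^m(\mu\rho_t)$, w.h.p. In particular $\sigma\ge\Lambda^{-2}\theta$. If $\theta<\Lambda^{13}$, the claimed lower bound on $\sigma$ follows from $\sigma\ge1$.

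If $\theta\le T$, apply Lemma~\ref{lem:walk} with $z=w$, $s=0$, $\beta=\eta$, $c_L=1$ and all other $c_k=0$. This is allowed because $T^{C_0L}=e^{O(\ell^3)}$. Since $\mu^L=1-o(1)$, the matrix $M=A^{(L)}/\langle w,A^{(L)}w\rangle$ satisfies w.h.p.
\[
\|Mw\|^2\le\frac{1+o(1)}{1-\theta^{-2}}\le\Lambda,\qquad\|M\|_F^2\le\Lambda\theta^{-2L}n\le\Lambda^{-26}n.
\]
The last step uses $\theta^{2L}\ge2^{2\delta L}\ge\Lambda^{27}$. Condition on $A$ and apply Lemma~\ref{lem:iterate}. The vector in step 3 has overlap at least $(1-o(1))/\|Mw\|^2\ge1-\theta^{-2}-o(1)$.

Finally, by the two bounds on $\sigma$, the case $\sigma\ge\Lambda^{14}$ implies $\theta\ge\Lambda^{13}$, and the case $\sigma<\Lambda^{14}$ implies $\theta\le T$. So the returned vector is covered by one of the two analyses.
\end{proof}

\section{Algorithms for general spikes}\label{sec:general}

\subsection{Finding a large coordinate}

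Draw $\lceil\Lambda\rceil$ independent uniform colorings $\varphi:[n]\to\{1,2,3\}$. For a pair $(i,\varphi)$, let $I_a$ be the set of vertices of color $a$ other than $i$, and let $\mu_a=\|u_{I_a}\|^2$. For $a\ne b$, define the triangle sum
\[
t_{ab}=Y_{iI_a}Y_{I_aI_b}Y_{I_bi}.
\]
By Lemma~\ref{lem:blocks}, given $\varphi$ it has mean $\theta^3u_i^2\mu_a\mu_b$ and variance at most $12\theta^4/n$.

\begin{definition}[Anchor]
The pair $(i,\varphi)$ is an \emph{anchor} if $u_i^2\mu_a\mu_b\ge\eta^7$ for all $a\ne b$.
\end{definition}

The set of anchors does not depend on the noise. Its size is at most $\eta^{-7}\lceil\Lambda\rceil=n^{o(1)}$.

\begin{lemma}\label{lem:search}
In time $n^{2+o(1)}$ one can compute a pair $(i,\varphi)$ and a score $\tau$ such that w.h.p.\ the following hold.
\begin{enumerate}
\item[(i)] If $\tau\ge\eta^6\theta^3$, then the pair is an anchor.
\item[(ii)] If $\|u\|_\infty>\eta$ and $\kappa(u)\ge\eta$, then $\tau\ge10^{-4}\eta^4\theta^3$.
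\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The score.} In this proof, set the diagonal of $Y$ to zero. Let $C_a=\varphi^{-1}(a)$. Then $t_{ab}=\langle f,f'\rangle$, where $f=Y_{C_bC_a}Y_{C_ai}$ and $f'=Y_{C_bi}$. We use a Johnson--Lindenstrauss sketch \cite{JL84}. Let $J$ have $k=\lceil\eta^{-11}\rceil$ rows and independent $\mathcal N(0,1/k)$ entries, and put
\[
\underline t_{ab}=\langle Jf,Jf'\rangle-\eta^5\|Jf\|\|Jf'\|.
\]
Forming $JY_{C_bC_a}$ first gives these numbers for all pairs in time $O(k\Lambda n^2)$. We return the pair that maximizes $\min_{a<b}\underline t_{ab}$, and $\tau$ is this maximum.

By the chi-square tail bound, $J$ preserves the squared norm of a fixed vector up to a factor $1\pm\eta^5/4$, except with probability $2e^{-\Omega(1/\eta)}\le n^{-2}$. Apply this to the normalized $f$ and $f'$ and to their sum and difference. Then w.h.p., for all pairs,
\begin{equation}\label{eq:sketch}
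t_{ab}-3\eta^5\|f\|\|f'\|\le\underline t_{ab}\le t_{ab}.
\end{equation}

\emph{Proof of (i).} Fix a pair, and let $\mathcal E_{ab}$ be the event $|t_{ab}-\E t_{ab}|>\theta^3n^{-1/8}$. It has probability at most $12n^{-3/4}$. The vectors $X_a=Y_{iI_a}$ are independent. Given them, the three events are independent, with probabilities $\pi_{ab}(X_a,X_b)$. Two applications of Cauchy--Schwarz (a case of Finner's inequality \cite{Fin92}) give
\[
\Pr[\mathcal E_{12}\cap\mathcal E_{13}\cap\mathcal E_{23}]=\E\,\pi_{12}\pi_{13}\pi_{23}\le\prod_{a<b}(\E\pi_{ab}^2)^{1/2}\le\prod_{a<b}\Pr[\mathcal E_{ab}]^{1/2}=O(n^{-9/8}).
\]
So w.h.p.\ the three events do not all occur for any of the $n\lceil\Lambda\rceil$ pairs. Also w.h.p., none of them occurs for the $n^{o(1)}$ pairs with $u_i^2\ge\eta^7$. If $\tau\ge\eta^6\theta^3$, then by \eqref{eq:sketch} all three sums of the returned pair are at least $\eta^6\theta^3$. The first fact gives $u_i^2\ge\eta^7$. The second then shows that the pair is an anchor.

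\emph{Proof of (ii).} Let $i,j,j'$ index the three largest coordinates in absolute value, in order, and write $\kappa=\kappa(u)$. We claim that with probability at least $2/9$, a random coloring has $\mu_a\ge\kappa/48$ for all $a$.

Suppose first that $u_{j'}^2\ge\kappa/48$. Some color receives mass at least $\kappa/3$ from the vertices other than $i,j,j'$. With probability $2/9$, the vertices $j,j'$ receive the other two colors. Suppose instead that $u_{j'}^2<\kappa/48$. The mass that a color receives from the other vertices has mean $\kappa/3$ and variance at most $(2/9)\kappa^2/48$. It is therefore below $\kappa/6$ with probability at most $1/6$. This proves the claim.

Hence w.h.p.\ one of the colorings gives $\E t_{ab}\ge\theta^3\eta^4/48^2$ for all $a\ne b$. Fix it. The vector $f$ consists of $Y_{I_bI_a}Y_{I_ai}$ and possibly one more coordinate, equal to $\|Y_{I_ai}\|^2$. Lemma~\ref{lem:blocks} gives $\E\|f\|\le4\theta^2$ and $\E\|f'\|\le2\theta$. So w.h.p.\ $\|f\|\|f'\|\le\Lambda\theta^3$ and no $\mathcal E_{ab}$ occurs. Now apply \eqref{eq:sketch}.
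\end{proof}

\subsection{Guarantee of recovery from an anchor}

\begin{lemma}\label{lem:complete}
Fix an anchor. Given this pair and $Y$, one can compute in time $O(\ell^6n^2)$ a vector $y$ such that $\ov(y)\ge1-\theta^{-2}-o(1)$ with probability $1-n^{-1/20+o(1)}$. If $\|u\|_\infty^2\ge1-5/\Lambda$, then $\ov(y)=1-o(1)$ with the same probability.
\end{lemma}

We start with an entrywise estimate. It is too coarse for the small coordinates of $u$, but it determines the large ones.

\begin{lemma}\label{lem:entrywise}
Fix an anchor $(i,\varphi)$, and choose the sign of $u$ so that $u_i>0$. In time $O(n^2)$ one can compute $\tilde\theta$ and $\tilde u$ such that, with probability $1-n^{-1/5+o(1)}$,
\[
|\tilde\theta/\theta-1|\le n^{-1/5},\qquad\|\tilde u-u\|_\infty\le n^{-1/5}.
\]
\end{lemma}

\begin{proof}
The sum $t_\circ=Y_{iI_1}Y_{I_1I_2}Y_{I_2I_3}Y_{I_3i}$ has mean $\theta^4u_i^2\mu_1\mu_2\mu_3$. All of $u_i^2,\mu_1,\mu_2,\mu_3$ are at least $\eta^7$. By Lemma~\ref{lem:blocks}, with probability $1-n^{-1/2+o(1)}$, the sums $t_\circ$ and $t_{ab}$ are within a factor $1\pm n^{-1/4}$ of their means. For $\{a,b,c\}=\{1,2,3\}$ we then have, up to factors $1+O(n^{-1/4})$,
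\[
\frac{t_\circ}{t_{ab}}\approx\theta\mu_c,\qquad\frac{t_{12}t_{13}t_{23}}{t_\circ^2}\approx\theta u_i^2.
\]
Let $\tilde\theta$ be the sum of these four estimates. Since $u_i^2+\mu_1+\mu_2+\mu_3=1$, it estimates $\theta$. Dividing by it gives $u_i$ and the $\mu_a$ to relative accuracy $O(n^{-1/4})$.

For $j\in I_c$, consider
\[
\frac{Y_{ji}}{\theta u_i},\qquad\frac{Y_{jI_a}Y_{I_ai}}{\theta^2\mu_au_i},\qquad\frac{Y_{jI_b}Y_{I_bi}}{\theta^2\mu_bu_i}.
\]
These use disjoint sets of entries, so they are independent. Each has mean $u_j$ and variance at most $n^{-1+o(1)}$. At least two lie within $n^{-1/5}/2$ of $u_j$, except with probability $n^{-6/5+o(1)}$. Replacing the denominators by their estimates moves those two by $O(n^{-1/4})$. Let $\tilde u_j$ be the median of the three resulting numbers, and take a union bound over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
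Put $\beta=n^{-1/20}$ and $L=\lceil\ell^6\rceil$.

\emph{Removing the dependence on the noise.} Draw $U$ uniformly from $[0,1]$. Define $[0]=0$ and, for $t\ne0$,
\[
[t]=\operatorname{sgn}(t)\exp\Big(\frac{\lfloor T\log|t|+U\rfloor-U}{T}\Big),\qquad\text{so that}\quad e^{-1/T}\le\frac{[t]}t\le1.
\]
From the output of Lemma~\ref{lem:entrywise}, compute
\[
\hat\theta=[\tilde\theta],\qquad S=\{j:|[\tilde u_j]|\ge\beta/2\},\qquad v=([\tilde u_j])_{j\in S}.
\]
Compare these with the objects obtained in the same way from the true $\theta$ and $u$. On the event of Lemma~\ref{lem:entrywise}, an index with $|u_j|\le\beta/4$ is outside $S$ in both versions. For each of the at most $16/\beta^2$ other indices, $[\tilde u_j]\ne[u_j]$ has probability $O(Tn^{-1/5}/\beta)$ over $U$. The same bound holds for $[\tilde\theta]\ne[\theta]$. So the two versions agree with probability $1-n^{-1/20+o(1)}$.

It therefore suffices to analyze the rest of the procedure with $\hat\theta,S,v$ obtained from the true values. We fix $U$, which makes them deterministic. Put $V=[n]\setminus S$, $w=u_V$, $\mu=\|w\|^2$ and $\omega=1-\mu$. Then $\|w\|_\infty\le\beta$. The anchor vertex is in $S$, so $\omega\ge\eta^7$. Also $\|v\|^2=(1+O(1/T))\omega$.

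\emph{Two reductions.} If $\|v\|^2\ge1-1/\ell$, return $v$, whose overlap is at least $\|v\|^2$. This case always occurs when $\|u\|_\infty^2\ge1-5/\Lambda$.

Otherwise, if $\hat\theta>T/2$, multiply $Y$, $\theta$ and $\hat\theta$ by $T/(2\hat\theta)$. The noise variances decrease. The new $\theta$ is at least $T/2$, so the target $1-\theta^{-2}$ changes by $o(1)$. Thus we may assume $\theta\le T$.

\emph{The estimator.} With $A$ as in Definition~\ref{def:nb}, return $y=v+Fz$, where
\[
z=\clip_{2\beta}\Big(\frac{Y_{VS}\,v}{\hat\theta\|v\|^2}\Big),\qquad F=\hat\theta^{-L}A^{(L)}+\|v\|^2\sum_{k=0}^{L-1}\hat\theta^{-k}A^{(k)}.
\]
The coordinates of $z$ are independent of one another and of $A$. Before clipping, coordinate $j$ has mean $\chi w_j$, where $\chi=\theta\langle u,v\rangle/(\hat\theta\|v\|^2)\in[1,e^{2/T}]$. Its variance is at most $s/n$, where
\[
s=\frac1{\hat\theta^2\|v\|^2}=\frac{1+o(1)}{\theta^2\omega}\le n^{o(1)}.
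\]
Clipping does not increase the variance. As in \eqref{eq:bias}, it changes the mean by at most $s/(2\beta n)\le n^{-1/2}/T$. Since also $T^{C_0L}=n^{o(1)}$, Lemma~\ref{lem:walk} applies.

Up to factors $1+O(L/T)$, its coefficients are $c_L=1$ and $c_k=\omega$ for $k<L$. The identity $\mu^{L-j}+\omega\sum_{k=j}^{L-1}\mu^{k-j}=1$ gives $d_j=1+O(L/T)$ for all $j$. So with probability $1-O(\Lambda^2\beta)$ we have $\langle u,y\rangle=\omega+\mu+o(1)=1+o(1)$ and
\[
\|y\|^2\le(1+o(1))\Big(\omega+\frac{\mu}{1-\theta^{-2}}+\frac{\omega\,\theta^{-2}}{1-\theta^{-2}}+\frac{\theta^{-2L}}{\omega}\Big)+o(1).
\]
The first three terms add up to $1/(1-\theta^{-2})$. The last is at most $2^{-2\ell^5}\eta^{-7}=o(1)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
Run Algorithm~\ref{alg:deloc} with $\delta=1/\ell$, and run the search of Lemma~\ref{lem:search}. If
\begin{equation}\label{eq:test}
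\tau\ge\eta^5\sigma^3,
\end{equation}
return the vector of Lemma~\ref{lem:complete} for the pair found. Otherwise return $\hat u$. No step reads the diagonal. There are at most $n^{o(1)}$ anchors, so w.h.p.\ Lemma~\ref{lem:complete} succeeds for all of them at once. It therefore does not matter that the pair is chosen using $Y$.

Suppose that $\|u\|_\infty>\eta$ and $\kappa(u)\ge\eta$. Then w.h.p.\ $\tau\ge10^{-4}\eta^4\theta^3$ and $\sigma\le\Lambda\theta$. So \eqref{eq:test} holds and the pair is an anchor.

Suppose that $\|u\|_\infty\le\eta$. Then w.h.p.\ $\sigma\ge\Lambda^{-13}\theta$. If \eqref{eq:test} holds, then $\tau\ge\eta^6\theta^3$ and the pair is an anchor. If it fails, $\hat u$ has the required overlap by Theorem~\ref{thm:deloc}.

Since $\eta\le1/\log n$, these cases cover the theorem.
\end{proof}

\subsection{Using the diagonal for nearly sparse spikes}\label{sec:all}

Only the case $\kappa(u)<\eta$ is left. The algorithm has to recognize this case as well as solve it.

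\begin{algo}\label{alg:all}
Compute $\sigma$, $\hat u$, $\tau$ and the pair as in the preceding proof. Let $D=\max_i|Y_{ii}|$.
\begin{enumerate}
\item If $\tau\ge\eta^5\max(\sigma,D)^3$, return the vector of Lemma~\ref{lem:complete}.
\item If $\langle\hat u,G_0\hat u\rangle\ge\eta D^3$, return $\hat u$.
\item Let $K=\{i:|Y_{ii}|\ge D/\Lambda^2\}$. If some distinct $i,j\in K$ have $|Y_{ij}|\ge D/\Lambda^2$, return $Y_{Ki}$.
\item Draw $i\in[n]$ with probability proportional to $Y_{ii}^4$, and return the coordinate vector $e_i$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have $\E\sum_iY_{ii}^2\le\theta^2+2$. So w.h.p.\ $\sum_iY_{ii}^2\le\Lambda\theta^2/16$, and in particular $D\le\Lambda\theta$. Given the partition, $G_0$ is independent of $\hat u$. By Lemma~\ref{lem:blocks}, w.h.p.
\begin{equation}\label{eq:validate}
\Big|\theta^{-3}\langle\hat u,G_0\hat u\rangle-\|u_{R_0}\|^2\|u_{R_0'}\|^2\ov(\hat u)\Big|\le n^{-1/4}.
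\end{equation}
The assertions in the three cases below hold w.h.p.

\emph{Case 1: $\|u\|_\infty>\eta$ and $\kappa(u)\ge\eta$.} Since $\max(\sigma,D)\le\Lambda\theta$, step 1 returns and succeeds, as in the preceding proof.

\emph{Case 2: $\|u\|_\infty\le\eta$.} As before, a vector returned in step 1 or 2 has the required overlap. If step 2 rejects $\hat u$, then \eqref{eq:validate} gives $\ov(\hat u)<1/\Lambda$. By Theorem~\ref{thm:deloc} this forces $1-\theta^{-2}=o(1)$, and any output will do.

\emph{Case 3: $\kappa(u)<\eta$.} The set $H=\{i:|u_i|\ge\Lambda^{-3}\}$ has at most $\Lambda^6$ elements, so $|N_{ii}|\le n^{-1/4}$ for all $i\in H$. Since $\|u\|_\infty^2\ge(1-\eta)/3$, this gives $D\ge\theta/4$. If step 1 returns, then $\tau\ge\eta^6\theta^3$, so the pair is an anchor and Lemma~\ref{lem:complete} applies. The three largest coordinates avoid $R_0\cup R_0'$. So \eqref{eq:validate} gives $\langle\hat u,G_0\hat u\rangle\le2\eta^2\theta^3$, and step 2 does not return.

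The set $K$ has at most $\Lambda^5$ elements. It contains every $i$ with $u_i^2\ge2/\Lambda$, so $\|u_K\|=1-o(1)$. It depends only on the diagonal, so $|N_{ij}|\le n^{-1/4}$ for all distinct $i,j\in K$. An index $i$ used in step 3 therefore has $\theta|u_i|\ge\theta/(4\Lambda^2)-n^{-1/4}$, and so lies in $H$. Then $Y_{Ki}$ is within $n^{-1/4}$ of $\theta u_iu_K$ in every entry, and its overlap is $1-o(1)$.

If $\|u\|_\infty^2\le1-5/\Lambda$, then two coordinates have square at least $2/\Lambda$, and they pass the test in step 3. So step 4 is not reached. This proves the high-probability claim.

It remains to consider Case 3 when $u_*^2>1-5/\Lambda$ for some index $*$. Steps 1 and 3 now both give overlap $1-o(1)$, and so does $e_*$. Regard the draw of step 4 as always being made. Given $Y$, it misses $*$ with probability at most
\[
\sum_{j\ne*}\frac{Y_{jj}^4}{Y_{jj}^4+Y_{**}^4}\le\sum_{j\ne*}\frac{Y_{jj}^2}{2Y_{**}^2}.
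\]
W.h.p.\ $Y_{**}=(1+o(1))\theta$, and $\E\sum_{j\ne*}Y_{jj}^2\le2+25\theta^2/\Lambda^2$. So the draw misses with probability at most $\theta^{-2}+o(1)$. The bound on the expected overlap follows.
\end{proof}

\section{Conclusion}

Among independent centered noise distributions whose variances are at most those of the GOE, none makes rank-one estimation asymptotically harder than the Gaussian one. The Gaussian overlap can be attained over the whole class in almost linear time.

Our guarantees are asymptotic. The error terms decay slowly, and we have not tuned the parameters for practical sizes. The theorems give no information when $\theta-1$ is very small, for example polynomially small in $n$. We also do not settle the question of \cite{DHS20} about the plain non-backtracking estimator, since our proof relies on the fresh blocks between short walks.

\begin{thebibliography}{PWBM18}

\bibitem[AS18]{AS18} E.~Abbe and C.~Sandon. Proof of the achievability conjectures for the general stochastic block model. \emph{Comm. Pure Appl. Math.}, 71(7), 2018.

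\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.}, 33(5), 2005.

\bibitem[BCLQ26]{BCLQ26} Z.~Bao, K.~M. Cheong, Y.~Li, and J.~Qiu. Spike estimation from heteroscedastic noise via random splitting. arXiv:2609.11169, 2026.

\bibitem[BCN23]{BCN23} C.~Bordenave, S.~Coste, and R.~R. Nadakuditi. Detection thresholds in very sparse matrix completion. \emph{Found. Comput. Math.}, 2023.

\bibitem[BLM15a]{BayLM15} M.~Bayati, M.~Lelarge, and A.~Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.}, 25(2), 2015.

\bibitem[BLM15b]{BLM15} C.~Bordenave, M.~Lelarge, and L.~Massouli\'e. Non-backtracking spectrum of random graphs: community detection and non-regular Ramanujan graphs. In \emph{FOCS}, 2015.

\bibitem[BN11]{BN11} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 227(1), 2011.

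\bibitem[DHS20]{DHS20} J.~Ding, S.~B. Hopkins, and D.~Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. In \emph{NeurIPS}, 2020. arXiv:2008.13735.

\bibitem[ER60]{ER60} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5, 1960.

\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20(4), 1992.

\bibitem[Han24]{Han24} Y.~Han. Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes. arXiv:2407.21543, 2024.

\bibitem[HS17]{HS17} S.~B. Hopkins and D.~Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. In \emph{FOCS}, 2017.

\bibitem[ILPS22]{ILPS22} R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.

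\bibitem[JL84]{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26, 1984.

\bibitem[JNS13]{JNS13} P.~Jain, P.~Netrapalli, and S.~Sanghavi. Low-rank matrix completion using alternating minimization. In \emph{STOC}, 2013.

\bibitem[JP24]{JP24} C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms. arXiv:2404.07881, 2024.

\bibitem[KMM+13]{KMM13} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a, and P.~Zhang. Spectral redemption in clustering sparse networks. \emph{PNAS}, 110(52), 2013.

\bibitem[Mas14]{Mas14} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. In \emph{STOC}, 2014.

\bibitem[MNS18]{MNS18} E.~Mossel, J.~Neeman, and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 38(3), 2018.

\bibitem[MRY18]{MRY18} A.~Montanari, F.~Ruan, and J.~Yan. Adapting to unknown noise distribution in matrix denoising. arXiv:1810.02954, 2018.

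\bibitem[PWBM18]{PWBM18} A.~Perry, A.~S. Wein, A.~S. Bandeira, and A.~Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.}, 46(5), 2018.

\bibitem[SM20]{SM20} L.~Stephan and L.~Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. arXiv:2004.07408, 2020.

\bibitem[SZ99]{SZ99} M.~Saks and S.~Zhou. $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. \emph{J. Comput. System Sci.}, 58(2), 1999.

\end{thebibliography}

\appendix
\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:diagram}}\label{app:diagram}

Suppose that an unmarked vertex has exactly one neighbor. By parity, the edge to that neighbor has even multiplicity $q\ge2$. By \eqref{eq:moments}, summing over the label of the vertex gives a factor of at most $T^q$. Delete the vertex. This preserves connectivity, parity, $\gamma$ and $r$. Repeat for as long as possible.

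For a remaining vertex $v$, let $\Delta(v)$ be its number of distinct neighbors plus its number of marks. We claim that $\Delta(v)\ge2$. A vertex with one neighbor is marked. A vertex with no neighbor is the whole diagram, so $\gamma=0$ and it carries all $r\ge2$ marks.

Bound each remaining edge factor $a_q(i,j)$ by $T^qh_ih_j$. The sum over labelings now factors over the vertices. Since $h_i\le2\beta$ and $\sum_ih_i^2\le4$, a vertex with at most one mark contributes at most $8(2\beta)^{\Delta(v)-2}$. A vertex with more marks contributes at most $16(1+s)(2\beta)^{\Delta(v)-2}$, and there are at most two such vertices. The diagram has $O(L)$ vertices and edges, and $\sum_v(\Delta(v)-2)=2\gamma+r-2$. Multiplying the bounds proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

We keep the normalization $Y=\theta uu^\top+N$.

\emph{(a)} The posterior density of $u$ on the sphere is proportional to $\exp(n\theta\langle u,Yu\rangle/2)$. In an eigenbasis of $Y$ it is invariant under sign changes of coordinates. So $\E[uu^\top\mid Y]$ is diagonal in that basis. Pairing each point with the one obtained by swapping two coordinates shows that the diagonal entries are ordered like the eigenvalues. Hence the top eigenvector of $Y$ maximizes the expected overlap. Its overlap converges to $\max(0,1-\theta^{-2})$ by the result of \cite{BN11} quoted in the introduction.

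\emph{(b)} Let $S$ be a uniformly random triple and let $u=\mathbf 1_S/\sqrt3$. Define $p$ by $p/(1-p)=9/(\theta^2n)$. Add the triangle on $S$ to the random graph $G(n,p)$. Set $Y_{ij}=\theta/3$ on edges, $Y_{ij}=-(\theta/3)\,p/(1-p)$ on non-edges, and $Y_{ii}=0$. Given $S$, the off-diagonal noise is zero inside $S$, and elsewhere it has mean zero and variance $1/n$. So each $S$ gives an instance of Problem~\ref{prob}.

Given $Y$, the set $S$ is uniform among the triangles of the graph. Let their number be $1+X$. A first-moment count shows that they are vertex-disjoint with probability $1-O(1/n)$. If $np\to d$, the number of triangles in $G(n,p)$ converges in law to a Poisson variable with mean $d^3/6$ \cite{ER60}. So $X$ is asymptotically Poisson with mean $\xi=243/(2\theta^6)$.

When the triangles are disjoint, the candidates for $u$ are orthonormal. Bessel's inequality then gives $\E[\ov(\hat x)\mid Y]\le1/(1+X)$. The mean of the right side tends to $(1-e^{-\xi})/\xi\le2\theta^6/243$. Moreover, the event $X\ge2/\varepsilon$ has probability bounded away from zero. On that event, Markov's inequality gives $\ov(\hat x)\le\varepsilon$ with conditional probability at least $1/2$. Each conclusion holds on average over $S$, and hence for some $S$.

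\emph{(c)} Let $u=e_i$ for a uniformly random $i$, and let $Y$ be diagonal with $Y_{ii}=\theta$. Define $p$ by $p/(1-p)=1/(\theta^2n)$. Independently for $j\ne i$, set $Y_{jj}=\theta$ with probability $p$, and $Y_{jj}=-\theta p/(1-p)$ otherwise. The noise entries are independent and centered, with variance at most $1/n$. Given $Y$, the index $i$ is uniform among the $1+X$ indices with diagonal entry $\theta$, and $X$ is asymptotically Poisson with mean $\theta^{-2}$. Conclude as in (b). \qed

\end{document}
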